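# The quantum determinant as a quantum hyper-Pfaffian: removing the modular hypothesis and classifying the identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Zhang expressed the quantum determinant of size $mn$ as a quantum hyper-Pfaffian of sums of $m\times m$ minors, for even $m$ and $q^{m(m-2)}=1$. We give such an expression for every even $m$ and every $q$ that is not a root of unity. For all $m$ and $q$ we find quadratic relations on the coefficients that are necessary and sufficient for an identity of this kind. For large $n$, and all $q$ outside an explicit finite set, we solve these relations. Our identity is then the only one up to rescaling rows, and there is none for odd $m$.

## 1. Introduction

### 1.1. Definitions

Fix $q\in\mathbb C^\times$ and $m\ge2$, and put $t=-q$, $Q=q^4$. For subsets $I,J$ of a totally ordered set write
$$\ell(I,J)=\#\{(i,j)\in I\times J:i>j\},\qquad J_{<i}=\{j\in J:j<i\}.$$
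The Gaussian binomial coefficient, a polynomial in $z$, is written $\binom ab_z$.

The algebra $\mathcal O_q(M,N)$ has generators $a_{ij}$ ($i\in[M]$, $j\in[N]$). Its relations, for $i<j$ and $k<l$, are
$$a_{ik}a_{il}=qa_{il}a_{ik},\qquad a_{ik}a_{jk}=qa_{jk}a_{ik},\qquad a_{jk}a_{il}=a_{il}a_{jk},$$
$$a_{ik}a_{jl}-a_{jl}a_{ik}=(q-q^{-1})a_{il}a_{jk}.$$
The minor with rows $K=\{k_1<\dots<k_p\}$ and columns $I=\{i_1<\dots<i_p\}$ is
$$\xi^K_I=\sum_{\sigma\in S_p}t^{\operatorname{inv}\sigma}a_{k_1i_{\sigma(1)}}\cdots a_{k_pi_{\sigma(p)}}.$$
For $M=N$, the full minor is $\det_q$.

An *$m$-array* on a finite ordered set is a family $c=(c_I)$, indexed by the $m$-subsets, with entries in a $\mathbb C$-algebra $R$. Its restriction to a subset $S$ is written $c|_S$. The *quantum hyper-Pfaffian* of [JZ1] is defined by $\operatorname{Pf}(c|_\varnothing)=1$ and
$$\operatorname{Pf}(c|_S)=\sum_{\min S\in I\subseteq S,\ |I|=m}t^{\ell(I,S\setminus I)}\,c_I\operatorname{Pf}(c|_{S\setminus I}).\tag{1}$$
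For an array $c$ on $[M]$, define an array $ca$ on $[N]$ by
$$(ca)_I=\sum_Kc_K\,\xi^K_I\ \in R\otimes\mathcal O_q(M,N).$$
We study the identities $\operatorname{Pf}(ca)=\kappa\det_q$, where $M=N=mn$.

### 1.2. Previous results

For $q=1$, even $m$ and commuting entries, (1) is Barvinok's hyperpfaffian [B]. Luque and Thibon [LT] proved its minor summation and composition formulas. For $m=2$ and general $q$, the Pfaffian is due to Strickland [S]. Its identification with $\det_q$ is in Noumi [N], Jing–Ray [JR] and [JZ1]; see [JZ5] for further identities.

For $m>2$, the best result I know is [JZ1, Theorem 3.5]. Put $B_s=\{m(s-1)+1,\dots,ms\}$. If $m$ is even and $q^{m(m-2)}=1$, then
$$\operatorname{Pf}\Big(\sum_{s=1}^n\xi^{B_s}_I\Big)_I={\det}_q.\tag{2}$$

The later papers [JZ2, JZ3, JZ4] treat general parameters by changing the polynomial: they sum over all $n!$ orderings of the blocks of a partition. That symmetrized sum is a coefficient of the $n$th power of a form, and it transforms by $\det_q$ for every array [JZ3, §5]. It is identified with a multiple of (1) only under additional quadratic relations [JZ2, §4]. Our results concern the original polynomial (1).

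### 1.3. New results

Call an array $c$ *admissible* if it satisfies the following two families of relations.

**(R1)** For each index $i$ and each $(2m-2)$-set $W$ not containing $i$,
$$\sum_{I\sqcup J=W,\ |I|=m-1}t^{\ell(I,J)}c_{I\cup\{i\}}c_{J\cup\{i\}}=0.$$

**(R2)** For each $2m$-set $S$, the following element is independent of $i\in S$:
$$p_i(S)=\sum_{I\sqcup J=S,\ |I|=m,\ i\in I}t^{\ell(I,J)-2|J_{<i}|}c_Ic_J.$$

**Theorem 1 (exact criterion).** *Let $q\ne0$ and $m\ge2$ be arbitrary, and let $c$ be an $m$-array on $[M]$ with entries in $R$.*

*(a) If $c$ is admissible, then for every $n$, in $R\otimes\mathcal O_q(M,mn)$,*
$$\operatorname{Pf}(ca)=\sum_{|K|=mn}\operatorname{Pf}(c|_K)\,\xi^K_{[mn]}.$$

*(b) Conversely, suppose that for one value $n\ge2$ the element $\operatorname{Pf}(ca)$ is an $R$-linear combination of the minors $\xi^K_{[mn]}$. If $n=2$, or if $R$ is a division algebra (for example $\mathbb C$), then $c$ is admissible.*

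**Theorem 2 (identities for every $q$).** *Let $M=N=mn$ and $q\neq0$.*

*(a) Let $m=2k$. Put $b_I=\sum_K\xi^K_I$, where $K$ runs over all unions of $k$ of the pairs $\{1,2\},\{3,4\},\dots,\{mn-1,mn\}$. Then*
$$\operatorname{Pf}(b)=\prod_{j=1}^n\binom{jk-1}{k-1}_{q^4}\cdot{\det}_q.\tag{3}$$

*(b) Let $m$ have either parity. If $z_1,\dots,z_n\in R$ satisfy $z_sz_u=t^{m(m-2)}z_uz_s$ for $s<u$, then*
$$\operatorname{Pf}\Big(\sum_sz_s\xi^{B_s}_I\Big)_I=z_1\cdots z_n\,{\det}_q.$$

*(c) For $n\ge2$, identity (2) holds if and only if $(-q)^{m(m-2)}=1$.*

The constant in (3) is nonzero when $q$ is not a root of unity. Dividing $b$ by an $n$th root of it then gives $\operatorname{Pf}=\det_q$. So the modular hypothesis of [JZ1] is exactly right for the array used there, and is removed by a different choice of array.

To state the classification, call a 2-element set a *pair*. Two sets are *separated* if one lies entirely below the other. A *chain* is a set of mutually separated pairs. For a set $A$ of pairs, $\overline A$ denotes their union.

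For $m=2k$, a chain $\mathcal C$ and weights $\lambda_C\in\mathbb C^\times$ define a *standard array*:
$$c_{\overline A}=\prod_{C\in A}\lambda_C\quad(A\subseteq\mathcal C,\ |A|=k),\qquad c_K=0\ \text{ for all other }K.$$
It is a *unit* standard array if all weights are $1$. There are no standard arrays for odd $m$.

Let $\nu(c)$ be the largest number of pairwise disjoint sets in the support of $c$. We use the following condition, which excludes finitely many $q$:
$$t^j\ne1\qquad(1\le j\le2m^2).\tag{G}$$

**Theorem 3 (rigidity).** *For each $m\ge2$ there is $n_0(m)\ge2$ such that, under (G), every admissible complex $m$-array with $\nu(c)\ge n_0(m)$ is standard.*

**Corollary 4.** *Assume (G) and $n\ge n_0(m)$. Let $d\le\infty$ be the multiplicative order of $q^4$. A complex array $c$ on $[mn]$ with $\operatorname{Pf}(ca)=\det_q$ exists if and only if*
$$m=2k\text{ is even},\qquad\text{and}\qquad d>kn\ \text{ or }\ k\mid d.$$
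*Every such identity is obtained from (3) by rescaling the rows of $(a_{ij})$.*

The proof gives no explicit value of $n_0(m)$. For small $n$, and for the values of $q$ excluded by (G), Theorem 1 still characterizes all identities, but I do not list the solutions.

## 2. Proof of Theorem 1

We use two standard facts about quantum matrices; see [PW]. Let $y_1,\dots,y_N$ commute with the $a_{ij}$ and satisfy the *exterior relations*
$$y_i^2=0,\qquad y_jy_i=ty_iy_j\quad(i<j).$$
Write $y_I$ for an increasing product.

* The forms $\omega_i=\sum_ja_{ij}y_j$ satisfy the exterior relations, and $\omega_K=\sum_I\xi^K_Iy_I$.
* The monomials $a_{i_11}a_{i_22}\cdots a_{i_pp}$, $p\le N$, are linearly independent. This is part of the PBW theorem.

### 2.1. An action on words

Let $\Lambda$ be generated by $x_1,\dots,x_M$ with the exterior relations. Let $T$ be the free algebra on $e_1,\dots,e_M$. Define $\partial_i$ on $T$ by $\partial_i1=0$ and $\partial_i(e_ju)=\delta_{ij}u$.

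An element $u$ of positive degree is determined by the elements $\partial_iu$, which can be prescribed freely. We may therefore define operators $X_j$ of degree $1$ recursively by
$$\partial_iX_j=tX_j\partial_i\quad(i\ne j),\qquad \partial_jX_j=1-X_j\partial_j+(t^2-1)\sum_{h<j}X_h\partial_h.\tag{4}$$
These are a form of Pusz's twisted anticommutation relations [P], and the construction is modelled on Rosso's quantum shuffles [R]. We prove the properties we need.

Define a linear map $\Phi$ by $\Phi(1)=1$ and
$$\Phi(e_{i_1}\cdots e_{i_p})=\sum_{j_1<\dots<j_p}a_{i_1j_1}\cdots a_{i_pj_p}\,y_{j_1}\cdots y_{j_p}.$$
It is injective in each degree $p\le N$.

**Lemma 5.** $\Phi(X_ju)=\omega_j\Phi(u)$.

*Proof.* Induct on $N$. For $N=0$ both sides vanish. Let primes denote the objects built from the columns $2,\dots,N$, and put $\eta_i=a_{i1}y_1$. Then
$$\omega_j=\eta_j+\omega_j',\qquad\Phi(u)=\Phi'(u)+\sum_i\eta_i\Phi'(\partial_iu).\tag{5}$$
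We have $\eta_j\eta_i=0$, and the defining relations give
$$\omega_j'\eta_i=\begin{cases}t\eta_i\omega'_j&i>j,\\-\eta_j\omega'_j&i=j,\\t\eta_i\omega'_j+(t^2-1)\eta_j\omega'_i&i<j.\end{cases}$$
Multiply the two expressions in (5). The induction hypothesis and (4) turn the product into $\Phi'(X_ju)+\sum_i\eta_i\Phi'(\partial_iX_ju)$, which is $\Phi(X_ju)$. ∎

Taking $N$ large shows that the $X_j$ satisfy the exterior relations. Thus $T$ is a left $\Lambda$-module, with $x_j$ acting as $X_j$. By (4) and induction on $|K|$, splitting off $\min K$,
$$\partial_i(x_K\cdot1)=\begin{cases}t^{|K_{<i}|}x_{K\setminus\{i\}}\cdot1&i\in K,\\0&i\notin K.\end{cases}\tag{6}$$
Hence $x_K\cdot1=\sum_\sigma t^{\operatorname{inv}\sigma}e_{k_{\sigma(1)}}\cdots e_{k_{\sigma(p)}}$. We identify $\Lambda$ with $\Lambda\cdot1\subseteq T$. Then
$$\Phi(x_K)=\sum_I\xi^K_Iy_I,\qquad\Phi(\alpha\cdot u)=\Phi(\alpha)\Phi(u)\quad(\alpha\in\Lambda).$$

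Repeated use of (4) gives linear maps $L_{ih}:\Lambda\to\Lambda$ such that
$$\partial_i(\alpha\cdot u)=(\partial_i\alpha)\cdot u+\sum_hL_{ih}(\alpha)\cdot\partial_hu.\tag{7}$$
The first term is identified by putting $u=1$.

Extend everything to $T_R=R\otimes T$ and $\Lambda_R=R\otimes\Lambda$. Let $\rho$ range over the operators $\partial_i^2$ and $\partial_i\partial_j-t\partial_j\partial_i$ $(i<j)$. For homogeneous $u\in T_R$,
$$u\in\Lambda_R\iff\text{all }\partial_iu\in\Lambda_R\text{ and all }\rho u=0.\tag{8}$$
Indeed, $u\in\Lambda_R$ means that words with two equal adjacent letters have coefficient $0$, and that swapping an adjacent ascent multiplies the coefficient by $t$. The equations $\rho u=0$ say this for the first two positions. The conditions $\partial_iu\in\Lambda_R$ say it for the other adjacent positions.

### 2.2. The hyper-Pfaffian as a tensor

Put $\Omega=\sum_Kc_Kx_K$. Define $P_r\in T_R$, of degree $mr$, by
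$$P_0=1,\qquad\partial_iP_r=(\partial_i\Omega)\cdot P_{r-1}.\tag{9}$$
In particular $P_1=\Omega$.

**Lemma 6.** $\Phi(P_r)=\sum_{|S|=mr}\operatorname{Pf}((ca)|_S)\,y_S$.

*Proof.* Induct on $r$. The coefficient of $y_S$ involves only the columns in $S$, so we may take $S=[N]$ and $N=mr$. Then $\Phi'(P_r)=0$. By (5) and (9),
$$\Phi(P_r)=\sum_i\eta_i\Phi'(\partial_i\Omega)\Phi'(P_{r-1})=\big(\Phi(\Omega)-\Phi'(\Omega)\big)\Phi'(P_{r-1}).$$
The first factor is $\sum_{I\ni1}(ca)_Iy_I$, so this is the recursion (1). ∎

By injectivity of $\Phi$, the element $\operatorname{Pf}(ca)\in R\otimes\mathcal O_q(M,mn)$ is an $R$-combination of the $\xi^K_{[mn]}$ if and only if $P_n\in\Lambda_R$.

**Lemma 7.** *The array $c$ is admissible if and only if $P_2\in\Lambda_R$.*

*Proof.* Let $i\notin W$ and $i\in S$. By (6), the coefficient of $x_{W\cup\{i\}}$ in $(\partial_i\Omega)\Omega$ is $t^{m-1}$ times the left side of (R1). The coefficient of $x_{S\setminus\{i\}}$ is $t^{|S_{<i}|}p_i(S)$, because $\ell(I\setminus\{i\},J)=\ell(I,J)-|J_{<i}|$.

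Hence $\Theta=\sum\theta_Sx_S$ satisfies $\partial_i\Theta=(\partial_i\Omega)\Omega$ for all $i$ exactly when (R1) holds and $p_i(S)=\theta_S$ for all $i\in S$. ∎

For $r\ge2$, equations (7) and (9) give
$$\partial_j\partial_iP_r=(\partial_j\partial_i\Omega)\cdot P_{r-1}+\Big(\sum_hL_{jh}(\partial_i\Omega)\,\partial_h\Omega\Big)\cdot P_{r-2}.$$
The element in large parentheses does not depend on $r$, and $\rho\Omega=0$. Therefore
$$\rho P_r=(\rho P_2)\cdot P_{r-2},\qquad\rho P_2\in\Lambda_R.\tag{10}$$

*Proof of Theorem 1(a).* By Lemma 7, all $\rho P_2$ vanish. By (8), (9), (10) and induction, $P_r\in\Lambda_R$ for all $r$. Write $P_r=\sum\theta_Sx_S$. In (9), take $i=\min S$ and compare coefficients of $x_{S\setminus\{i\}}$. This gives the recursion (1), so $\theta_S=\operatorname{Pf}(c|_S)$. Apply $\Phi$ and Lemma 6. ∎

*Proof of Theorem 1(b).* We have $P_n\in\Lambda_R$. For $n=2$, Lemma 7 finishes the proof.

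Now let $R$ be a division algebra, and suppose that $c$ is not admissible. Then $\Omega\ne0$, and by (8) some $\rho P_2$ is nonzero. Put
$$F_{-1}=0,\qquad F_r=\sum_{j\le r}\Lambda_R\cdot P_j.$$
By (7) and (9), each $F_r$ is stable under the $\partial_i$, and
$$\partial_i(\alpha\cdot P_r)\equiv(\partial_i\alpha)\cdot P_r\pmod{F_{r-1}}.$$
This has two consequences.

1. $\rho F_r\subseteq F_{r-1}$.
2. If $\alpha\cdot P_r\in F_{r-1}$ with $0\neq\alpha\in\Lambda_R$, then $F_r=F_{r-1}$. To see this, choose a monomial $x_K$ of maximal degree in $\alpha$ and apply all $\partial_i$ with $i\in K$. This replaces $\alpha$ by a nonzero element of $R$.

Call $r$ *redundant* if $F_r=F_{r-1}$. Since $P_n\in F_0$, the index $n$ is redundant. Since $(\partial_i\Omega)\cdot P_{n-1}=\partial_iP_n\in F_0$ for all $i$, consequence 2 shows that $n-1$ is redundant.

Suppose that $r$ and $r-1$ are redundant, with $r\ge2$. Then $P_r\in F_{r-2}$. By (10) and consequence 1,
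$$(\rho P_2)\cdot P_{r-2}=\rho P_r\in F_{r-3}.$$
So $r-2$ is redundant. Descending, we find that $0$ is redundant, which is absurd since $1\in F_0$. ∎

## 3. Proof of Theorem 2

Consider the decompositions $A\sqcup B$ of $[a+b]$ with $|A|=a$. We use the classical formulas
$$\sum z^{\ell(A,B)}=\binom{a+b}a_z,\qquad\sum_{1\in A}z^{\ell(A,B)}=\binom{a+b-1}{a-1}_z,\qquad\sum_{a+b\in A}z^{\ell(A,B)}=z^b\binom{a+b-1}{a-1}_z.\tag{11}$$

To *rescale* an array is to replace $c_K$ by $c_K\prod_{i\in K}\mu_i$, with $\mu_i\in\mathbb C^\times$. Rescaling and restriction preserve admissibility.

**Lemma 8.** *Standard arrays are admissible. If $A$ consists of $kn$ pairs of the chain, then*
$$\operatorname{Pf}(c|_{\overline A})=\prod_{C\in A}\lambda_C\prod_{j=1}^n\binom{jk-1}{k-1}_Q.$$

*Proof.* By rescaling, assume that all weights are $1$. Two sets in the support never meet in exactly one point, so (R1) holds.

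In (R2) all terms vanish unless $S$ is a union of $2k$ pairs of the chain. Number these increasingly, and let $i$ lie in the $s$th pair. Summing over $A\sqcup B=[2k]$ with $|A|=k$,
$$p_i(S)=\sum_{A\ni s}Q^{\ell(A,B)-|B_{<s}|}=\sum_{A\ni s}Q^{\ell(A\setminus\{s\},B)}=\binom{2k-1}{k-1}_Q.$$
This is independent of $i$. The formula for $\operatorname{Pf}$ follows from (1) and the middle formula in (11). ∎

Theorem 2(a) follows from Lemma 8 and Theorem 1(a).

For (b), take $c_{B_s}=z_s$ and all other entries zero. Every term of (R1) vanishes, since $m\ge2$. The only nontrivial instances of (R2) are $S=B_s\cup B_u$ with $s<u$. There
$$p_i(S)=z_sz_u\quad(i\in B_s),\qquad p_i(S)=t^{m^2-2m}z_uz_s\quad(i\in B_u).$$
So $c$ is admissible exactly when the stated commutation relations hold. Also $\operatorname{Pf}(c)=z_1\cdots z_n$. Theorem 1(a) gives (b). Taking all $z_s=1$ and using both parts of Theorem 1 gives (c). ∎

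*Remark.* For the array in (3) with $n=2$, the symmetrized sum equals $(1+q^{2m})\operatorname{Pf}$. The relations of [JZ1, (3.1)] require it to equal $(1+q^{m^2})\operatorname{Pf}$. So for $m>2$ and generic $q$, identity (3) lies outside the scope of those relations.

## 4. Large admissible arrays degenerate to standard ones

From now on arrays are complex and (G) holds. Put $L=2m(m+1)$. We identify finite ordered sets of equal size.

**Proposition 9.** *Let $c^1,c^2,\dots$ be admissible $m$-arrays with $\nu(c^n)\ge n$. Then $m$ is even, and the unit standard array with $L$ pairs on $[2L]$ is a limit of rescaled restrictions of the $c^n$.*

*Proof.* Let $\mathcal L$ be the class of limits of rescaled restrictions of the $c^n$. Its members are admissible, and it is closed under restriction, rescaling and limits.

It is also closed under *taking initial parts*: assign real weights to the points, and keep only those sets of the support that have maximal total weight. Indeed, this operation is a limit of rescalings.

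**Step 1: a homogeneous limit.** Restrict $c=c^n$ to the union of $n$ disjoint sets of its support. Consider the linear program, with $K$ running over the support,
$$\text{maximize }\sum_K\gamma_K\log|c_K|\quad\text{subject to}\quad\gamma_K\ge0,\quad\sum_{K\ni i}\gamma_K=1\ \text{ for all }i.$$
It is feasible and bounded. Let $\gamma$ be optimal. By duality there are real $u_i$ with $\sum_{i\in K}u_i\ge\log|c_K|$, with equality when $\gamma_K>0$. After rescaling by $e^{-u_i}$, all entries have modulus at most $1$, and $|c_K|=1$ when $\gamma_K>0$.

Take a maximal disjoint family $K_1,\dots,K_v$ of sets with $\gamma_K>0$. Its union meets every such set, so $n=\sum_K\gamma_K\le mv$. Thus $v\to\infty$ with $n$.

Label the points of $K_a$ increasingly as $(a,1),\dots,(a,m)$. An $m$-set
$$\bigcup_{r=1}^h\{a_r\}\times E_r,\qquad a_1<\dots<a_h,\quad E_r\ne\varnothing,$$
is said to have *type* $(E_1,\dots,E_h)$ and *length* $h$. Fix $\varepsilon>0$. For large $n$, Ramsey's theorem gives $mL$ of the sets $K_a$ on which:

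* the relative order of $(a,g)$ and $(b,g')$, for $a<b$, depends only on $g$ and $g'$;
* entries of the same type differ by less than $\varepsilon$.

Let $\varepsilon\to0$ and pass to a convergent subsequence. We obtain a member of $\mathcal L$ on $[mL]\times[m]$ whose order has the first property and whose entries depend only on the type. The entry of type $([m])$ is nonzero.

**Step 2: reduction to clusters.** Choose a type $(E_1,\dots,E_h)$ with nonzero entry and maximal length $h\le m$. Choose intervals $H_1<\dots<H_h$ of length $L$ in $[mL]$, and restrict to $\bigcup_rH_r\times E_r$. Call $\{a\}\times E_r$, for $a\in H_r$, a *cluster of colour $r$*. Put $e_r=|E_r|$.

Give each point of colour $r$ the weight $1/e_r$. A set in the support meets at most $h$ clusters. So its weight is at most $h$, with equality exactly when it is a union of $h$ clusters. Equality occurs. Take the initial part.

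The entry of a union of clusters depends only on the numbers $k_r$ of clusters of each colour that it contains. Take further initial parts, maximizing $k_1$, then $k_2$, and so on, until one vector $(k_r)$ remains. Delete the colours with $k_r=0$ and multiply by a constant.

We obtain a member of $\mathcal L$ with entry $1$ on the unions of $k_r$ clusters of each colour $r$, and entry $0$ elsewhere. Here $\sum_rk_re_r=m$.

**Step 3: applying (R2).** Let $S$ consist of $2k_r$ clusters of each colour $r$. The decompositions $S=I\sqcup J$ that contribute to (R2) split each colour evenly. Number the clusters of colour $r$ in $S$ by their first coordinate, and let $A_r\sqcup B_r=[2k_r]$ record the splitting. Homogeneity of the order gives
$$\ell(I,J)=\text{const}+\sum_rs_r\,\ell(A_r,B_r),\qquad|s_r|\le e_r^2.$$
Put $z_r=t^{s_r}$. Since $2k_r|s_r|\le2m^2$, condition (G) shows that $\binom{2k_r}{k_r}_{z_r}$ and $\binom{2k_r-1}{k_r-1}_{z_r}$ are nonzero. (If $s_r=0$ they are ordinary binomial coefficients.)

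Let $C$ be the first or the last cluster of its colour in $S$, and let $i\in C$. By homogeneity, $|J_{<i}|$ is the same for all contributing $J$ that do not contain $C$. Hence
$$p_i(S)=t^{-2|J_{<i}|}\sum_{I\supseteq C}t^{\ell(I,J)},$$
and the sum is nonzero by (11). By (R2) and (G), $|J_{<i}|$ is the same for all $i\in C$. Every other cluster of $S$ occurs in some such $J$, so $C$ is an interval of $S$.

Two disjoint intervals are separated. By homogeneity, any two clusters are therefore separated, and any two colours are separated. Renumber the colours and clusters increasingly. Then $z_r=t^{e_r^2}$.

Put $N_r=\sum_{r'<r}k_{r'}e_{r'}$ and $Z=\sum t^{\ell(I,J)}\ne0$, summed over all contributing decompositions. By (11) and the identity $\binom{2k}k_z=(1+z^k)\binom{2k-1}{k-1}_z$, the values of $p_i(S)$ on the first and last clusters of colour $r$ are
$$\frac{Z\,t^{-2N_r}}{1+z_r^{k_r}}\qquad\text{and}\qquad\frac{Z\,t^{-2N_r}}{1+z_r^{k_r}}\;t^{k_re_r(e_r-2)}.$$
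They are equal, so $e_r=2$ by (G).

If there were at least two colours, comparing the first two would give
$$\frac1{1+Q^{k_1}}=\frac{Q^{-k_1}}{1+Q^{k_2}}.$$
This says $Q^{k_1+k_2}=1$, contrary to (G). So there is one colour, and the array is the unit standard array with $L$ pairs. ∎

## 5. First-order deformations of a standard array

In this section $m=2k$. For a partition $\{I,J\}$ of a $2m$-set into $m$-sets, and $i\in I$, put
$$w_i(I,J)=w_i(J,I)=t^{\ell(I,J)-2|J_{<i}|}.$$
The *hull* of a set of pairs is the interval between its least and greatest points.

Let $|U|=m-2j$, and let $\mathcal C$ be a chain whose pairs are disjoint from $U$. Call a function $f$ on the $j$-subsets of $\mathcal C$ *$U$-balanced* if, for each $B\subseteq\mathcal C$ with $|B|=j+k$, the sum
$$\sum_{A\subseteq B,\ |A|=j}f(A)\,w_i\big(U\cup\overline A,\ \overline{B\setminus A}\big)\tag{12}$$
is independent of $i\in U\cup\overline B$. These are the equations obtained by linearizing (R2).

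**Lemma 10.** *Let $U\ne\varnothing$ be disjoint from the hull of $B$. If (12) with $f=1$ is independent of $i$, then $|U|=2$ and $U$ lies entirely on one side of $B$.*

*Proof.* Let $u_-$ and $u_+$ count the points of $U$ below and above $B$, and put $u=|U|$. Set
$$G=\binom{j+k}j_Q,\qquad G_1=\binom{j+k-1}{j-1}_Q,\qquad G_2=\binom{j+k-1}j_Q,$$
with $G_1=0$ if $j=0$. By (G), $G$ and $G_2$ are nonzero. The Pascal identities read
$$G=G_1+t^{2m-2u}G_2=t^{2m}G_1+G_2.$$
By (11), the sum (12) equals
$$\begin{cases}t^{mu_+}G&i\in U\text{ below }B,\\t^{mu_+-2m}G&i\in U\text{ above }B,\\t^{mu_+}G_1+t^{(m-2)u_-}G_2&i\text{ in the first pair of }B.\end{cases}$$
Since $t^{2m}\ne1$, one of $u_\pm$ is zero. In either case, comparison with the third line gives $t^{m(u-2)}=1$. So $u=2$. ∎

**Lemma 11.** *Let $f$ be $U$-balanced and $|\mathcal C|\ge m(2m+1)+2j$.*

*(a) If $|U|\ge4$, then $f=0$.*

*(b) If $|U|=2$, then $f$ is constant. It is zero unless $\mathcal C\cup\{U\}$ is a chain.*

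*(c) If $U=\varnothing$, then $f$ is additive: $f(A)=\sum_{C\in A}\mu_C$ for some numbers $\mu_C$.*

*Proof.* A *run avoiding* a set $Z$ is a set of $m$ consecutive pairs of $\mathcal C$ whose hull is disjoint from $Z$. If $|Z|\le2m$, such a run exists by the pigeonhole principle.

Let $j\ge1$. Suppose that $C,C'$ are consecutive in $\mathcal C$ and that their hull is disjoint from $U$. Then
$$f'(A)=f(A\cup\{C\})-f(A\cup\{C'\})\tag{13}$$
is $(U\cup C)$-balanced on $\mathcal C\setminus\{C,C'\}$. To see this, subtract the sums (12) for $B\cup\{C\}$ and $B\cup\{C'\}$. Replacing $C$ by $C'$ preserves the order, so the weights agree. The terms in which the argument of $f$ omits the exchanged pair cancel.

We now take $U\ne\varnothing$ and induct on $j$. By (a) for $j-1$, the differences (13) vanish. (For $j=0$ there are none.) Fix a $j$-set $A$ and a run $\Gamma$ avoiding $U\cup\overline A$. For $A'\subseteq A$, the value
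$$g(A')=f(A'\cup D),\qquad D\subseteq\Gamma,\quad|D|=j-|A'|,$$
is then independent of $D$. We claim:

$(*)$ If $f(A)\ne0$, then $|U|=2$, the set $U$ lies on one side of $\Gamma$, and $g(\varnothing)\ne0$.

Choose $A'\subseteq A$ minimal with $g(A')\ne0$. Apply (12) to $A'\cup B$, where $B\subseteq\Gamma$ has $j-|A'|+k$ elements. By minimality, only arguments containing all of $A'$ contribute. The sum is thus $g(A')$ times the sum in Lemma 10 for the set $U\cup\overline{A'}$. That lemma gives $|U\cup\overline{A'}|=2$. Hence $A'=\varnothing$, and $(*)$ follows. This proves (a).

For (b), suppose first that $\mathcal C\cup\{U\}$ is a chain. Constants are then balanced, by Lemma 8. Given $A_1$ and $A_2$, choose a run $\Gamma$ avoiding $U\cup\overline{A_1}\cup\overline{A_2}$. Subtract from $f$ its constant value on the $j$-subsets of $\Gamma$. By $(*)$, the difference vanishes at $A_1$ and $A_2$. So $f$ is constant.

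Suppose instead that some $C\in\mathcal C$ is not separated from $U$, and that $f(A)\ne0$. Choose $\Gamma$ avoiding $U\cup\overline A\cup C$. By $(*)$, $g(\varnothing)\ne0$ and $U$ lies on one side of $\Gamma$. The pair $C$ must lie on the same side. One of $U,C$ is a pair $\{i<i'\}$ with $e\in\{1,2\}$ points of the other between $i$ and $i'$.

Apply (12) to $\{C\}\cup B$, where $B\subseteq\Gamma$ and $|B|=2k-2$. The terms with $U$ and $C$ in the same part have equal weights at $i$ and $i'$. At $i$, the remaining terms sum to a power of $t$ times
$$g(\varnothing)\binom{2k-2}{k-1}_Q\ne0.$$
At $i'$, they sum to $t^{-2e}$ times their value at $i$. This contradicts (G), and proves (b).

For (c), part (b) shows that each difference (13) is constant. Choose the $\mu_C$ so that $\mu_C-\mu_{C'}$ equals this constant for all consecutive $C,C'$. Then $f(A)-\sum_{C\in A}\mu_C$ is unchanged when a pair of $A$ is moved to a free neighbouring position, so it is constant. Absorb this constant into the $\mu_C$. ∎

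Let $s$ be a unit standard array with chain $\mathcal C$. The ground set may contain points outside $\overline{\mathcal C}$. Call an array $\delta$ *tangent* at $s$ if $s+z\delta$ satisfies (R1) and (R2) modulo $z^2$. For an $m$-set $K$, let $U(K)$ be what remains of $K$ after removing the pairs of $\mathcal C$ contained in it.

**Proposition 12.** *Let $|\mathcal C|\ge L$, and let $\delta$ be tangent at $s$. Then $A\mapsto\delta_{\overline A}$ is additive on the $k$-subsets of $\mathcal C$. If $\delta_K\ne0$ and $U=U(K)\ne\varnothing$, then $U$ is a pair disjoint from $\overline{\mathcal C}$, the set $\mathcal C\cup\{U\}$ is a chain, and $\delta_{U\cup\overline A}$ is the same for all $(k-1)$-subsets $A$ of $\mathcal C$.*

*Proof.* Fix a set $U$ of size $m-2j$ containing no pair of $\mathcal C$. Let $\mathcal C_U$ consist of the pairs of $\mathcal C$ disjoint from $U$. Then
$$|\mathcal C_U|\ge L-|U|=m(2m+1)+2j.$$
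The linear term of (R2) on the sets $U\cup\overline B$ says that $f(A)=\delta_{U\cup\overline A}$ is $U$-balanced on $\mathcal C_U$.

Lemma 11 now gives everything, provided we exclude one case: $U=\{i,h\}$, where $i$ belongs to a pair $\{i,i'\}\in\mathcal C$, and $f$ is a nonzero constant.

In that case choose a run in $\mathcal C_U$ avoiding $\{i,i',h\}$, and a subset $B$ of it of size $2k-2$. Apply (R1) at $i$ with $W=\{i',h\}\cup\overline B$. In the linear term, the factor from $s$ contains $i,i'$ and $k-1$ pairs of $B$. The factor from $\delta$ contains $i,h$ and the other pairs. Summing over both orders of the factors gives
$$f\cdot\binom{2k-2}{k-1}_Q\,(t^\alpha+t^\beta)=0$$
for some integers $0\le\alpha,\beta\le(m-1)^2$. If $t^\alpha+t^\beta=0$, then $\alpha\ne\beta$ and $t^{2(\alpha-\beta)}=1$, contrary to (G). The binomial coefficient is also nonzero. Thus $f=0$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

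**Local rigidity.** Let $m=2k$, and let $s$ be the unit standard array with $L$ pairs on $[2L]$. The map $(\lambda_C)\mapsto c$ that parametrizes the standard arrays has injective differential at $(1,\dots,1)$, since $L>k$. By Proposition 12, the image of this differential is the whole space of tangent arrays.

Among the equations (R1) and (R2), choose a maximal subset with independent differentials at $s$. Near $s$ they define an $L$-dimensional complex manifold containing all admissible arrays. By the inverse function theorem, the standard arrays fill a neighbourhood of $s$ in this manifold. So every admissible array sufficiently close to $s$ is standard.

**A standard restriction.** For $m$ of either parity, consider the following statement.

$(\mathrm P_n)$ Every admissible $m$-array with $\nu\ge n$ has a restriction to $2L$ points that is standard with $L$ pairs.

For each $t$ satisfying (G), some $(\mathrm P_n)$ holds. Otherwise, apply Proposition 9 to a sequence of counterexamples. It shows that $m$ is even and that some rescaled restriction of a counterexample is close to $s$. That restriction is standard by local rigidity, a contradiction.

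The value of $n$ can be chosen independently of $t$. Let $\mathcal E_n$ be the set of $t$ satisfying (G) for which $(\mathrm P_n)$ fails. It suffices to test $(\mathrm P_n)$ on the ground set $[mn]$. So $\mathcal E_n$ is constructible by Chevalley's theorem, and hence finite or cofinite in $\mathbb C$.

The sets $\mathcal E_n$ decrease and have empty intersection. They cannot all be cofinite, since $\mathbb C$ is uncountable. They are therefore eventually finite, and then eventually empty. Choose $n_0(m)\ge2$ with $\mathcal E_{n_0(m)}=\varnothing$.

**Extension to the whole array.** Let $c$ be admissible with $\nu(c)\ge n_0(m)$. Then $m$ is even. Choose a maximal set $Y$ such that $c|_Y$ is standard, with a chain $\mathcal C$ of at least $L$ pairs covering $Y$. Rescale so that its weights are $1$.

Suppose that some set in the support is not contained in $Y$. Let $V$ be minimal among the nonempty sets $K\setminus Y$ with $c_K\ne0$. Then
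$$c|_{Y\cup V}=s+\delta,$$
where $s$ is the unit standard array of $\mathcal C$, and $\delta\ne0$ is supported on sets containing $V$.

Rescaling one point of $V$ shows that $s+z\delta$ is admissible for all $z\ne0$. So $\delta$ is tangent at $s$. Every $K$ in the support of $\delta$ has $V\subseteq U(K)$. By Proposition 12, $U(K)=V$ is a pair, $\mathcal C\cup\{V\}$ is a chain, and $\delta$ is a nonzero constant on the sets $V\cup\overline A$.

Thus $c|_{Y\cup V}$ is standard, contradicting the maximality of $Y$. So every set in the support lies in $Y$, and $c$ is standard. This proves Theorem 3. ∎

*Proof of Corollary 4.* Suppose that $\operatorname{Pf}(ca)=\det_q$. By Theorem 1, $c$ is admissible and $\operatorname{Pf}(c)=1$. In particular $\nu(c)=n$. By Theorem 3, $m=2k$ and $c$ is standard.

The chain of $c$ covers $[mn]$, so it is $\{1,2\},\{3,4\},\dots,\{mn-1,mn\}$. Thus $c$ is a rescaling of the array of Theorem 2(a). By Lemma 8, a rescaling with $\operatorname{Pf}(c)=1$ exists exactly when the constant in (3) is nonzero. Under (G) that constant equals
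$$\prod_{1\le r\le kn,\ k\nmid r}(1-Q^r)\Big/\prod_{r=1}^{k-1}(1-Q^r)^n,$$
with nonzero denominator. It vanishes exactly when some multiple of $d$ that is at most $kn$ is not divisible by $k$. This happens if and only if $d\le kn$ and $k\nmid d$. ∎
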